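\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\de}{\delta}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\Oe}{\Omega_\eps}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[The mean field equation on pierced domains]{A short existence proof for the supercritical mean field equation on pierced domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem for $\Delta u+\la e^u/\int e^u=0$, with $\la>8\pi$, on a planar domain $\Omega$ from which a disc of radius $\eps$ centered at $\xi$ has been removed. Ould Ahmedou and Pistoia showed that for small $\eps$ there is a solution converging to $\frac{8\pi+\la}{2}G(\cdot,\xi)$, where $G$ is the Green function of $\Omega$. Their theorem requires a rotational symmetry when $\la\in8\pi\mathbb N$. We give a short self-contained proof, under a slightly weaker symmetry condition. The linearized operator is inverted by counting eigenvalues, and the nonlocal term is handled by the intermediate value theorem.
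\end{abstract}

\subjclass{35J60, 35B33, 35J25, 35B40}
\keywords{mean field equation, pierced domain, blow-up solutions, min-max principle}
\maketitle

\section{Introduction}

This note deals with the mean field equation
\begin{equation}\label{p0}
\Delta u+\la\frac{e^u}{\int_D e^u}=0\quad\text{in }D,\qquad u=0\quad\text{on }\partial D,
\end{equation}
on a smooth bounded domain $D\subset\rr^2$. It describes statistical equilibria of point vortices, and it is the Euler--Lagrange equation of $\frac12\int_D|\nabla u|^2-\la\ln\int_De^u$. For $\la<8\pi$ this functional has a minimizer, by the Moser--Trudinger inequality; see Caglioti et al.\ \cite{clmp} and Kiessling \cite{k}. From $8\pi$ on, the shape of $D$ matters. Chen and Lin \cite{cl} obtained a solution for every $\la\notin8\pi\mathbb N$ when $D$ is not simply connected, and Bartolucci and Lin \cite{bl} studied the value $\la=8\pi$ on such domains.

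We take $D=\Oe:=\Omega\setminus\overline{B(\xi,\eps)}$, where $\Omega\subset\rr^2$ is a smooth bounded domain and $\xi\in\Omega$. We write
$$G(x,y)=\frac1{2\pi}\ln\frac1{|x-y|}+H(x,y)$$
for the Dirichlet Green function of $\Omega$. Our hypothesis is that, for some integer $m\ge1$,
\begin{equation}\label{sym}
\Omega\text{ is invariant under the rotation by $\frac{2\pi}m$ about $\xi$,}\quad\text{and}\quad\frac{\la}{8\pi}\notin m\zz.
\end{equation}

\begin{thm}\label{main}
Suppose that $\la>8\pi$ and that \eqref{sym} holds. Then for every sufficiently small $\eps>0$ problem \eqref{p0} on $\Oe$ has a solution $u_\eps$, and
$$u_\eps\to\frac{8\pi+\la}{2}\,G(\cdot,\xi)\quad\text{as }\eps\to0,$$
uniformly on compact subsets of $\overline\Omega\setminus\{\xi\}$.
\end{thm}

If $\la\notin8\pi\mathbb N$, every domain satisfies \eqref{sym} with $m=1$. If $\la=8\pi\kappa$ with $\kappa\in\mathbb N$, the choice $m=2\kappa$ amounts to invariance under the rotation by $\pi/\kappa$. These two cases are the theorem of Ould Ahmedou and Pistoia \cite[Theorem 1.1]{ap}. Condition \eqref{sym} also allows any other $m$ that does not divide $\kappa$. We do not address the questions raised in \cite{ap} about $\la\in8\pi\mathbb N$ on domains with no symmetry.

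The proof in \cite{ap} perturbs a bubble of the singular Liouville equation. Esposito, Figueroa and Pistoia \cite{efp} extended the same scheme to several holes and variable intensities. The main step in \cite{ap} is a bound for the inverse of a nonlocal linear operator, proved by contradiction. It uses a compact embedding of weighted spaces, the nondegeneracy theorem of \cite{dem}, and an expansion of the projected kernel that rules out the dilation mode. The nonlocal nonlinearity then has to be estimated in $L^p$.

We keep the bubble and its scale from \cite{ap}, and we also conclude with a contraction. The steps just listed are removed by two observations.

First, it is enough to solve the local equation $\Delta u+\rho e^u=0$. We let the mass $8\pi a$ of the bubble vary near $\la$, and we select $a$ at the very end by the intermediate value theorem.

Second, the linearized operator $-\Delta-V$ then has a radial potential, and its eigenvalues can be counted whatever the shape of $\Omega$. Once functions are extended by zero, the quadratic form separates into Fourier modes. It is negative on an explicit space of some dimension $N$, and positive on an explicit space of codimension $N$. The min-max principle turns this into a spectral gap of size at least $c|\ln\eps|^{-2}$. Since the error of the ansatz is a power of $\eps$, this crude gap suffices for a contraction in the uniform norm.

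The tools are classical. Separation of variables for this linearization on an annulus goes back to Lin \cite{lin}, and it is a standard way to compute Morse indices of radial solutions; see for instance \cite{dip}. Min-max estimates of eigenvalues are used to invert linearized operators in other singular perturbation problems, such as \cite{mm}. Solutions of the mean field equation are obtained from those of the local equation in \cite{egp}. The one-dimensional operator in the appendix is that of P\"oschl and Teller \cite{pt}. None of these papers is needed below: we use only textbook facts on the Dirichlet Laplacian.

\section{The ansatz}

We place $\xi$ at the origin, and call a function \emph{symmetric} if it is invariant under the rotation in \eqref{sym}. Let $n\ge0$ be the largest multiple of $m$ below $\la/8\pi$. By \eqref{sym} we can fix an interval $I=[a_-,a_+]$ with
$$\max\{1,n\}<a_-<\frac\la{8\pi}<a_+<n+m,$$
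and then $\gamma>0$ such that
\begin{equation}\label{gamma}
n^2+2\gamma\le a^2\le(n+m)^2-\gamma\qquad\text{for all }a\in I.
\end{equation}
From now on $a\in I$ is a parameter and $\eps$ is small. \emph{All constants, and the required smallness of $\eps$, are uniform in $a\in I$.} We display the dependence on $a$ only when it matters.

Define $T$, $\de$ and the coordinates $(t,\theta)$ by
\begin{equation}\label{delta}
T:=|\ln\eps|,\qquad\de^{2a}:=\eps^{a-1}e^{2\pi(a+1)H(0,0)},\qquad x=\de e^{t}(\cos\theta,\sin\theta).
\end{equation}
Then $c\sqrt\eps\le\de\le C\eps^\sigma$, where $\sigma:=(a_--1)/(2a_-)>0$. In particular $\eps\le C\de^2$, and $\de T^j\to0$ for every $j$. Since $\Omega$ is bounded and contains a disc around $0$, it also follows that
\begin{equation}\label{range}
|t|<T\quad\text{in }\Oe,\qquad e^{-|t|}\le C\de\quad\text{outside }\Oe.
\end{equation}
The density of the bubble is
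$$V(x):=\frac{8a^2\de^{2a}|x|^{2a-2}}{(\de^{2a}+|x|^{2a})^2}=\frac{v(t)}{|x|^2},\qquad v(t):=2a^2\sech^2(at).$$
Thus $V\,dx=v\,dt\,d\theta$. Because $a\ge a_->1$, we have
\begin{equation}\label{V}
\int_{\rr^2}V\,dx=8\pi a,\qquad\int_{\rr^2}Ve^{2|t|}\,dx\le C,\qquad V\le\frac{C}{\de^2}.
\end{equation}
Set
\begin{equation}\label{U}
U(x):=4\pi(a+1)G(x,0)-2\ln(1+e^{-2at}),
\end{equation}
and let $h$ be the harmonic function in $\Oe$ equal to $U$ on $\partial\Oe$. Our approximate solution is $W:=U-h$. By uniqueness for the Dirichlet problem, $H(\cdot,0)$, $h$ and $W$ are symmetric.

\begin{lemma}\label{ansatz}
We have $-\Delta W=V$ in $\Oe$, $W=0$ on $\partial\Oe$, and $\|h\|_\infty\le C\de^2$.
\end{lemma}

\begin{proof}
The equation follows from $\Delta=|x|^{-2}(\partial_t^2+\partial_\theta^2)$ and $2\partial_t^2\ln(1+e^{-2at})=v$. On $\partial\Omega$ we have $t>0$ and $U=-2\ln(1+e^{-2a|t|})$. On the circle $|x|=\eps$ we have $t<0$, and the choice of $\de$ in \eqref{delta} gives
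$$U=4\pi(a+1)\big(H(x,0)-H(0,0)\big)-2\ln(1+e^{-2a|t|}).$$
By \eqref{range} and $\eps\le C\de^2$, both expressions are $O(\de^2)$. The maximum principle gives the bound on $h$.
\end{proof}

\section{The size of the error term}

We shall solve
\begin{equation}\label{local}
\Delta u+\rho e^u=0\ \text{ in }\Oe,\quad u=0\ \text{ on }\partial\Oe,\qquad\text{where }\rho:=8a^2\de^{2a}e^{-4\pi(a+1)H(0,0)}.
\end{equation}
Define the relative error $R$ of the ansatz by $\rho e^W=V(1+R)$, and put
$$\|f\|_V:=\Big(\int_{\Oe}Vf^2\,dx\Big)^{1/2}.$$

\begin{lemma}\label{error}
We have $\|R\|_V\le C\de$ and $\int_{\Oe}V\,dx=8\pi a+O(\de^2)$.
\end{lemma}

\begin{proof}
Exponentiating \eqref{U} gives
\begin{equation}\label{R}
1+R=\exp\big[4\pi(a+1)\big(H(x,0)-H(0,0)\big)-h\big].
\end{equation}
Hence $|R|\le C(|x|+\de^2)\le C\de e^{|t|}$ in $\Oe$, and the first claim follows from \eqref{V}. The second follows from \eqref{V} as well, because $1\le C\de^2e^{2|t|}$ outside $\Oe$ by \eqref{range}.
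\end{proof}

\section{The linear theory}

Let $X$ be the space of symmetric functions in $H^1_0(\Oe)$. The weight $V$ is radial, and it is smooth and positive on $\overline{\Oe}$. So the problem
$$-\Delta e=\mu Ve,\qquad e\in X,$$
has eigenvalues $0<\mu_1\le\mu_2\le\dots\to\infty$, given by the min-max principle. Its eigenfunctions $e_j$ form an orthonormal basis of the symmetric functions in $L^2(\Oe,V\,dx)$.

\begin{lemma}\label{gap}
There is $c>0$ such that $|\mu_j-1|\ge cT^{-2}$ for all $j$.
\end{lemma}

\begin{proof}
Extend $\phi\in X$ by zero and write $\phi=\sum_{k\in m\zz}\phi_k(t)e^{ik\theta}$. Each $\phi_k$ lies in $H^1(\rr)$ and vanishes for $|t|\ge T$, by \eqref{range}. With
$$q(f):=\int_\rr\big(|f'|^2-v|f|^2\big)\,dt,$$
Parseval's identity gives
\begin{equation}\label{Q}
Q(\phi):=\int_{\Oe}|\nabla\phi|^2\,dx-\|\phi\|_V^2=2\pi\sum_{k\in m\zz}\Big(q(\phi_k)+k^2\int_\rr|\phi_k|^2\,dt\Big).
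\end{equation}
We shall use the three elementary properties of $q$ proved in Lemma \ref{ode}, together with the bound
$$\|\phi\|_V^2\le2a^2\iint\phi^2\,dt\,d\theta.$$
Let $N:=2n/m+1$ be the number of $k\in m\zz$ with $|k|\le n$.

\smallskip
\emph{Step 1: $\mu_N\le1-c$.} Take $g$ from Lemma \ref{ode}(iii). By \eqref{range}, the annulus $\{|t|\le\ell\}$ lies in $\Oe$ for small $\eps$. Consider the functions $\phi=g(t)p(\theta)$, where $p$ is a real trigonometric polynomial with frequencies in $m\zz\cap[-n,n]$. They form an $N$-dimensional subspace of $X$. On this subspace, \eqref{Q} and \eqref{gamma} give
$$Q(\phi)\le(\gamma-a^2+n^2)\iint\phi^2\,dt\,d\theta\le-\frac{\gamma}{2a^2}\|\phi\|_V^2.$$
Therefore $\mu_N\le1-\gamma/(2a^2)$.

\smallskip
\emph{Step 2: $\mu_{N+1}\ge1+cT^{-2}$.} Consider the functions $\phi\in X$ with $\phi_k(0)=0$ for all $k\in m\zz\cap[-n,n]$. Since $\phi_{-k}=\overline{\phi_k}$, these are $N$ real linear conditions. Put $\omega:=\pi/(2T)$.

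If $|k|\le n$, the $k$-th summand in \eqref{Q} is at least $\omega^2\int|\phi_k|^2$ by Lemma \ref{ode}(ii). If $|k|\ge n+m$, it is at least $(k^2-a^2)\int|\phi_k|^2$ by Lemma \ref{ode}(i), and $k^2-a^2\ge\gamma\ge\omega^2$ for small $\eps$. Thus
$$Q(\phi)\ge\omega^2\iint\phi^2\,dt\,d\theta\ge\frac{\omega^2}{2a^2}\|\phi\|_V^2$$
on a subspace of codimension at most $N$. Therefore $\mu_{N+1}\ge1+\omega^2/(2a^2)$.
\end{proof}

Let $Y$ be the space of symmetric continuous functions on $\overline{\Oe}$, with the uniform norm.

\begin{prop}\label{inv}
For every $f\in Y$ there is a unique $\phi=:Sf\in X$ with $-\Delta\phi-V\phi=Vf$. It belongs to $Y$ and satisfies
\begin{equation}\label{S}
\|Sf\|_\infty\le CT^3\|f\|_V.
\end{equation}
\end{prop}

\begin{proof}
If $f=\sum f_je_j$, Lemma \ref{gap} shows that the unique solution is $\phi=\sum(\mu_j-1)^{-1}f_je_j$, and that $\|\phi\|_V\le CT^2\|f\|_V$. By elliptic regularity, $\phi\in H^2(\Oe)\subset C(\overline{\Oe})$.

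Let $G_\eps$ be the Green function of $\Oe$ and let $d$ be the diameter of $\Omega$. By the maximum principle,
$$0\le2\pi G_\eps(x,y)\le\ln\frac d{|x-y|}\le CT+\ln^+\frac{\de}{|x-y|}.$$
Together with \eqref{V}, this gives
$$\|G_\eps(x,\cdot)\|_V^2\le CT^2+C\int_{|z|<1}\ln^2|z|\,dz\le CT^2.$$
Now $\phi(x)=\int_{\Oe}G_\eps(x,y)V(y)(\phi+f)(y)\,dy$, so the Cauchy--Schwarz inequality yields $|\phi(x)|\le CT\|\phi+f\|_V\le CT^3\|f\|_V$.
\end{proof}

\section{A fixed point argument and the proof of the theorem}

By Lemma \ref{ansatz}, the function $u=W+\phi$ with $\phi\in X\cap Y$ solves \eqref{local} exactly when $-\Delta\phi=V\big((1+R)e^\phi-1\big)$. This is the fixed point equation
$$\phi=F_a(\phi):=S\big(Re^\phi+e^\phi-1-\phi\big).$$
A fixed point in $Y$ gives a classical solution, by elliptic regularity.

\begin{prop}\label{fix}
For small $\eps$ and every $a\in I$, the map $F_a$ has a fixed point $\phi_a\in Y$ such that $\|\phi_a\|_\infty\le C\de T^3$ and $a\mapsto\phi_a$ is continuous from $I$ to $Y$.
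\end{prop}

\begin{proof}
Let $\mathcal B:=\{\phi\in Y:\|\phi\|_\infty\le T^{-4}\}$, a ball that does not depend on $a$. For $|s|\le T^{-4}$, the derivative of $s\mapsto Re^s+e^s-1-s$ is bounded by $C(|R|+T^{-4})$. Hence \eqref{S} and Lemma \ref{error} give, for $\phi,\psi\in\mathcal B$ and small $\eps$,
\begin{gather*}
\|F_a(\phi)-F_a(\psi)\|_\infty\le CT^3(\de+T^{-4})\|\phi-\psi\|_\infty\le\tfrac12\|\phi-\psi\|_\infty,\\
\|F_a(0)\|_\infty\le C\de T^3\le\tfrac12T^{-4}.
\end{gather*}
So $F_a$ is a contraction of $\mathcal B$ into itself. Its fixed point satisfies $\|\phi_a\|_\infty\le2\|F_a(0)\|_\infty\le C\de T^3$.

To prove continuity, keep $\eps$ fixed. The functions $V_a>0$ and $R_a$ depend continuously on $a$ in $Y$; for $R_a$, use \eqref{R} and the maximum principle for $h$. The operators $S_a$ are bounded on $Y$ uniformly in $a$, by \eqref{S}, and their definition gives
$$S_bf-S_af=S_a\big[(V_b/V_a-1)(f+S_bf)\big].$$
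Thus $a\mapsto F_a(\phi)$ is continuous for each $\phi\in Y$. It follows that
$$\|\phi_a-\phi_b\|_\infty\le2\|F_a(\phi_b)-F_b(\phi_b)\|_\infty\to0\quad\text{as }a\to b.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The solution $W_a+\phi_a$ of \eqref{local} has mass
$$M(a):=\rho_a\int_{\Oe}e^{W_a+\phi_a}\,dx=\int_{\Oe}V_a(1+R_a)e^{\phi_a}\,dx.$$
By Lemma \ref{error} and Proposition \ref{fix}, $M$ is continuous on $I$, and
$$M(a)=8\pi a+O(\eps^\sigma T^3)\quad\text{uniformly on }I.$$
For small $\eps$ we therefore have $M(a_-)<\la<M(a_+)$. So there is $a_\eps\in I$ with $M(a_\eps)=\la$, and necessarily $8\pi a_\eps\to\la$.

Take $a=a_\eps$ and $u_\eps:=W_a+\phi_a$. Then $\rho_a=\la/\int_{\Oe}e^{u_\eps}$, so $u_\eps$ solves \eqref{p0} on $\Oe$. Finally, by \eqref{U}, Lemma \ref{ansatz} and Proposition \ref{fix},
$$u_\eps(x)=4\pi(a_\eps+1)G(x,0)-2\ln\Big(1+\frac{\de^{2a_\eps}}{|x|^{2a_\eps}}\Big)+O(\eps^\sigma T^3)$$
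uniformly in $\Oe$. Since $\de\to0$ and $4\pi(a_\eps+1)\to(8\pi+\la)/2$, the convergence follows.
\end{proof}

\appendix
\section{Three inequalities on the line}

Recall that $q(f)=\int_\rr(|f'|^2-v|f|^2)$, where $v=2a^2\sech^2(at)$, and that $\omega=\pi/(2T)$.

\begin{lemma}\label{ode}
Let $a\in I$ and $f\in H^1(\rr)$.
\begin{enumerate}
\item[(i)] $q(f)\ge-a^2\int|f|^2$.
\item[(ii)] If $f(0)=0$ and $f(t)=0$ for $|t|\ge T$, then $q(f)\ge\omega^2\int|f|^2$.
\item[(iii)] There are $\ell\ge1$, depending only on $I$ and $\gamma$, and a real nonzero $g\in H^1(\rr)$ supported in $[-\ell,\ell]$, such that $q(g)\le(\gamma-a^2)\int g^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $f$ is real. Suppose that $y>0$ solves $-y''-vy=Ey$ on an open interval $J$. For Lipschitz $\chi$ with compact support in $J$, an integration by parts gives Jacobi's identity
\begin{equation}\label{jacobi}
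q(\chi y)=E\int(\chi y)^2+\int(\chi')^2y^2.
\end{equation}
By density, $q(f)\ge E\int f^2$ for all $f\in H^1_0(J)$.

For (i), take $y=\sech(at)$, $E=-a^2$ and $J=\rr$.

For (ii), the function $z:=a\tanh(at)$ satisfies $2z'=v$ and $z''=-vz$. Consequently
$$y:=\omega\sin(\omega t)+z(t)\cos(\omega t)$$
solves $-y''-vy=\omega^2y$. It is positive on $(0,T)$, and $-y$ is positive on $(-T,0)$. Apply the inequality above on each of these intervals and add.

For (iii), take $y=\sech(at)$, $\chi=(1-|t|/\ell)^+$ and $g=\chi y$. The last integral in \eqref{jacobi} is at most $2/\ell^2$, while $\int g^2\ge c>0$ for all $\ell\ge1$ and $a\in I$. It suffices to choose $\ell$ with $2/\ell^2\le c\gamma$.
\end{proof}

\end{document}
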